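\documentclass[11pt]{amsart}
\usepackage{amssymb, enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\ep}{\epsilon}

\title[From fibred to genuine coarse embeddings]
{From fibred to genuine coarse embeddings: \\ Hadamard spaces and the Cayley topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

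\begin{document}

\begin{abstract}
We prove that every metric space with a fibred coarse embedding into a Hilbert space admits a genuine coarse embedding into a complete $\CAT(0)$ space. The same holds for $\CAT(0)$ fibres of bounded geometry, for Euclidean buildings, and, in the case of bounded degree graphs, for arbitrary $\CAT(0)$ fibres if the compression grows faster than $\sqrt{t}$. In the space of marked groups no uniformity is needed: A disjoint union of finite Cayley graphs embeds coarsely into a complete $\CAT(0)$ space as soon as each of its Cayley limit groups is a-$\mathrm{T}$-menable, $\CAT(0)$ or linear. As an application, all $k$-generated linear groups of degree $n$, over all fields, act on complete $\CAT(0)$ spaces with one common proper compression function. In particular, no sequence of Cayley graphs of finite simple groups of bounded Lie rank is an expander with respect to all $\CAT(0)$ spaces.
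\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper compares \textit{fibred} and \textit{genuine} coarse embeddings whose targets are \textit{Hadamard spaces}, that is, complete $\CAT(0)$ spaces. We begin with the genuine notion. A generalized metric may take the value $+\infty$. In the \textit{disjoint union} $\bigsqcup_m X_m$ of metric spaces, distinct components are at infinite distance.

\begin{definition}
A map $f$ from a generalized metric space $X$ to a metric space $M$ is a \textit{coarse embedding} if there are non-decreasing functions $\rho,\omega\colon[0,\infty)\to[0,\infty)$, both tending to infinity, such that
\[
\rho(d(x,y))\leq d(f(x),f(y))\leq \omega(d(x,y))\qquad\textrm{whenever } d(x,y)<\infty .
\]
We call $(\rho,\omega)$ a \textit{control pair}, and $\rho$ a \textit{compression function}.
\end{definition}

A \textit{fibred} coarse embedding, introduced by Chen--Wang--Yu \cite{CWY}, only embeds larger and larger balls near infinity, in a way that is compatible up to isometries of the target; see Definition~\ref{def:FCE}. The point of this notion is that it covers spaces with no coarse embedding into a Hilbert space. For instance, a box space of a group has a fibred coarse embedding into a Hilbert space if and only if the group is a-$\mathrm{T}$-menable \cite{CWW}, and many such box spaces are expanders. Mimura and Sako \cite{MS2} extended this characterization to arbitrary sequences $(\bG_m)_m$ of amenable marked groups. Their condition is that the \textit{Cayley boundary} $\partial_{\Cay}(\bG_m)_m$, the set of accumulation points in the space $\mathcal{G}(k)$ of marked groups, be \textit{uniformly} a-$\mathrm{T}$-menable. They proved analogous statements for other targets, Hadamard spaces among them.

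Their criterion produces fibred embeddings. One would like the Cayley boundary to produce \textit{genuine} ones. For Hilbert targets it cannot, because the free group is a limit of expanders. For Hadamard targets much less is known. Eskenazis--Mendel--Naor \cite{EMN} answered a question of Gromov by showing that some metric space embeds coarsely into no Hadamard space, and they asked whether such a space can have bounded geometry. In the other direction, Kondo \cite{Kondo}, following a suggestion of Gromov \cite{Gromov01,Gromov03}, embedded expanders \textit{of large girth} into a Hadamard space.

Our first result says that Kondo's examples are instances of a general principle.

\begin{theorem}[See Theorem~\ref{mthm:A} for the full statement.]\label{thm:Hilbert}
Every metric space that admits a fibred coarse embedding into a Hilbert space admits a genuine coarse embedding into a Hadamard space.
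\end{theorem}

Bounded geometry is not assumed here. For Cayley graphs, the hypothesis may be weakened a great deal.

\begin{theorem}[See Theorem~\ref{mthm:B} and Corollary~\ref{mcor:C}.]\label{thm:boundary}
Let $(\bG_m)_m$ be a sequence of amenable marked groups in $\mathcal{G}(k)$. Suppose that each group in $\partial_{\Cay}(\bG_m)_m$ is a-$\mathrm{T}$-menable, or linear over a field, or acts properly and cocompactly on a proper Hadamard space. Then $\bigsqcup_m\Cay(\bG_m)$ embeds coarsely into a Hadamard space.
\end{theorem}

Three features distinguish this from the Hilbert space theory of \cite{MS2}.
\begin{enumerate}[$(a)$]
\item The embedding is genuine, although the hypothesis concerns only the limit groups. In particular, the conclusion holds for \textit{every} approximation of one of these groups by finite groups, and for every box space of it.
\item The hypothesis is \textit{pointwise}. It is shown in \cite{MS2} that a compact set of a-$\mathrm{T}$-menable marked groups need not be uniformly a-$\mathrm{T}$-menable. We show that such a set is always uniformly a-$\CAT(0)$-menable.
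\item Infinite limit groups with property $(\mathrm{T})$ are allowed. Thus the theorem covers Lafforgue's expanders \cite{Lafforgue}, which embed coarsely into no uniformly convex Banach space.
\end{enumerate}

Point $(b)$ turns compactness into a tool, and gives the following.

\begin{corollary}[See Corollary~\ref{mcor:D}.]\label{cor:Lie}
Fix $k$ and $r$. The disjoint union of all Cayley graphs of all finite simple groups of Lie type of rank at most $r$, with respect to all generating $k$-tuples, embeds coarsely into a Hadamard space.
\end{corollary}

We also treat sequences of unbounded rank, namely the special linear groups that serve in \cite{MS2} as examples of non-embeddability; see Theorem~\ref{mthm:E}.

We do \textit{not} answer the question of Eskenazis--Mendel--Naor, nor do we decide whether there are expanders with respect to all Hadamard spaces; see \cite{MN} for that problem. Our results exclude a wide range of candidates for both. Our method needs a hypothesis on either the fibre or the compression, and we do not know whether it can be dropped; see Remark~\ref{rem:limits}.

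\

\paragraph{\bf Notation and conventions:} A marked group $\bG=(G;s_1,\ldots,s_k)$ has word length $|\cdot|$ and the right-invariant metric $d(x,y)=|xy^{-1}|$. Groups act on the right, by isometries. Isometries are surjective, and geodesics have unit speed. Open and closed balls are written $B(p,r)$ and $\overline{B}(p,r)$. Products of Hadamard spaces carry the $\ell_2$-metric, and infinite products are taken relative to base points. Graphs are connected and are identified with their vertex sets. We write $a_+=\max\{a,0\}$.

\section{Precise statements of the main results and organization}\label{sec:precise}

The property of the fibre that we use is the following.

\begin{definition}\label{def:flat}
Let $M$ be a Hadamard space and let $\ep>0$.
\begin{enumerate}[$(1)$]
\item A function $\psi\colon M\to[0,1]$ is \textit{$\ep$-flat} if it is $\ep$-Lipschitz and $t\mapsto\psi(\gamma(t))+\ep^2t^2/2$ is convex for every geodesic $\gamma$.
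\item The space $M$ \textit{has flat bumps} if for every $\ep>0$ there is $L>0$ with the following property: For every $z\in M$, some $\ep$-flat function equals $1$ at $z$ and vanishes outside $\overline{B}(z,L)$. We call $L$ a \textit{bump radius} for $\ep$.
\end{enumerate}
\end{definition}

By Proposition~\ref{prop:examples}, the following spaces and their finite products have flat bumps: Hilbert spaces, Hadamard manifolds with curvature bounded below, Hadamard spaces of bounded geometry, and simplicial Euclidean buildings, not necessarily locally finite. For a generalized metric space $X$, put $V_X(t)=\sup_x\sharp\overline{B}(x,t)$.

\begin{mthm}[Main Theorem]\label{mthm:A}
Let $X$ be a metric space, or a disjoint union of a sequence of graphs each of which embeds coarsely into a Hadamard space. Suppose that $X$ admits a fibred coarse embedding into a Hadamard space $M$ with control pair $(\rho,\omega)$. Assume one of the following:
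\begin{enumerate}[$(i)$]
\item $M$ has flat bumps;
\item $M$ is arbitrary, and $\displaystyle\liminf_{t\to\infty}\frac{\log V_X(t)}{\rho(t)^2}=0$.
\end{enumerate}
Then $X$ admits a genuine coarse embedding into a Hadamard space.
\end{mthm}

For graphs of bounded degree, $(ii)$ holds whenever $\limsup_{t\to\infty}\rho(t)/\sqrt{t}=\infty$. Theorem~\ref{thm:Hilbert} is a special case of $(i)$.

We turn to marked groups. As in \cite{MS2}, a set $\mathcal{K}\subseteq\mathcal{G}(k)$ is \textit{uniformly a-$\CAT(0)$-menable} if its members act on Hadamard spaces with orbit maps that are coarse embeddings with a common control pair.

\begin{definition}\label{def:stable}
An \textit{$(R,D)$-action} of a marked group $\bH$ is an action on a Hadamard space with a point $o$ such that
\[
d(o,oh)\leq |h|\quad\textrm{for all }h\in H,\qquad\qquad d(o,oh)\geq R\quad\textrm{if }|h|>D .
\]
We call $\bG\in\mathcal{G}(k)$ \textit{stably a-$\CAT(0)$-menable}, or \textit{stable} for short, if for every $R$ there are $D$ and a neighborhood of $\bG$ in $\mathcal{G}(k)$ all of whose members have an $(R,D)$-action.
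\end{definition}

The groups near $\bG$ are subject to no assumption. They may be finite, and they need not be quotients of $G$.

\begin{mthm}\label{mthm:B}
A marked group $\bG$ is stable in each of the following cases.
\begin{enumerate}[$(1)$]
\item $G$ acts metrically properly on a Hadamard space with flat bumps. This includes a-$\mathrm{T}$-menable groups and groups acting properly and cocompactly on a proper Hadamard space.
\item $G$ acts on a Hadamard space with an orbit map whose compression function $\rho$ satisfies $\limsup_{t\to\infty}\rho(t)/\sqrt{t}=\infty$.
\item $G$ is linear over a field.
\end{enumerate}
\end{mthm}

\begin{mcor}\label{mcor:C}
\begin{enumerate}[$(1)$]
\item Every compact set of stable marked groups is uniformly a-$\CAT(0)$-menable.
\item Let $(\bG_m)_m$ be a sequence in $\mathcal{G}(k)$ such that each $\Cay(\bG_m)$ embeds coarsely into a Hadamard space. If every member of $\partial_{\Cay}(\bG_m)_m$ is stable, then $\bigsqcup_m\Cay(\bG_m)$ embeds coarsely into a Hadamard space.
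\end{enumerate}
\end{mcor}

Amenable groups embed coarsely into a Hilbert space, so Theorem~\ref{thm:boundary} follows. In the converse direction, if the $G_m$ are amenable and the conclusion of $(2)$ holds, then the Cayley boundary is uniformly a-$\CAT(0)$-menable, by the main theorem of \cite{MS2}.

\begin{mcor}\label{mcor:D}
For all $n$ and $k$, the set of all $k$-marked groups that embed into $\mathrm{GL}(n,F)$ for some field $F$ is uniformly a-$\CAT(0)$-menable.
\end{mcor}

\begin{mthm}\label{mthm:E}
For $m$ in an infinite set of integers at least $2$, let $G_m\leqslant\mathrm{GL}(m,A_m)$ be marked by $(u_1,\ldots,u_{k-1},\tau)$. Here $\tau$ is the cyclic permutation matrix, and each $u_i$ agrees with the identity outside the upper left $2\times 2$ block. Assume that
\begin{itemize}
\item either every $A_m$ is a finite field,
\item or $A_m=\mathbb{Z}/l_m\mathbb{Z}$ with $l_m\to\infty$, and the blocks of the $u_i$ are reductions of fixed elements of $\mathrm{GL}(2,\mathbb{Z})$.
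\end{itemize}
Then $\bigsqcup_m\Cay(\bG_m)$ embeds coarsely into a Hadamard space.
\end{mthm}

This applies to the spaces $Y'$ and $W'$ of \cite[Examples~1.5 and 2.1]{MS2}. It is proved there that $Y'$ has no \textit{fibred} coarse embedding into a Banach space of non-trivial type, or into a Hadamard space with small Izeki--Nayatani invariant \cite{IN}. Theorem~\ref{mthm:E} shows that the restriction on this invariant cannot be removed, even if one asks only for genuine non-embeddability.

Our proofs use the following earlier ideas. Taking the Euclidean cone over a $\CAT(1)$ space is the device of Gromov and Kondo. In their setting that space is the rescaled graph itself; our task is to construct it when the graph has short cycles. For this we use a weight modelled on the quasihyperbolic metric of Gehring--Palka \cite{GP}, and we control its curvature by a theorem of Lytchak--Stadler \cite{LS19,LS20}. The treatment of linear groups by valuations follows Alperin--Shalen \cite{AS} and Guentner--Higson--Weinberger \cite{GHW}. The threshold $\sqrt{t}$ also occurs in the exactness criterion of Guentner--Kaminker \cite{GK}.

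\

\paragraph{\bf Organization of the paper:} Section~\ref{sec:prelim} collects preliminaries, and Section~\ref{sec:bumps} constructs flat functions. Section~\ref{sec:gluing} explains the idea of the proof and carries out the key gluing construction. Theorem~\ref{mthm:A} is proved in Section~\ref{sec:A}. Theorem~\ref{mthm:B} and Corollary~\ref{mcor:C} are proved in Section~\ref{sec:B}. Section~\ref{sec:examples} contains the proofs of Corollary~\ref{mcor:D}, Corollary~\ref{cor:Lie} and Theorem~\ref{mthm:E}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Cayley topology}\label{sub:Cayley}
For $\bG\in\mathcal{G}(k)$ and $r\in\mathbb{N}$, let $N(\bG,r)$ be the set of all $\bH$ in which the trivial words of length at most $3r$ are the same as in $\bG$. These sets form a basis of the Cayley topology, which is compact and metrizable. If $\bH\in N(\bG,r)$, then evaluation of words defines a length-preserving bijection
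\[
\iota\colon \{h\in H:|h|\leq r\}\to\{g\in G:|g|\leq r\}.
\]
It satisfies $\iota(h_1h_2)=\iota(h_1)\iota(h_2)$ whenever $h_1$, $h_2$ and $h_1h_2$ lie in its domain.

\subsection{Fibred coarse embeddings and local systems}
A subset of a metric space is called \textit{exceptional} if it is bounded. A subset of a disjoint union is called exceptional if it is a union of finitely many components.

\begin{definition}[\cite{CWY}, \cite{MS2}]\label{def:FCE}
A \textit{fibred coarse embedding} of $X$ into $M$ with control pair $(\rho,\omega)$ consists of spaces $M_x$ isometric to $M$ and points $s(x)\in M_x$, for $x\in X$, with the following property. For every $r$ there are an exceptional set $E_r$ and, for all $C\subseteq X\setminus E_r$ of diameter at most $r$ and all $x\in C$, isometries $t_C(x)\colon M_x\to M$ such that
\begin{enumerate}[$(1)$]
\item $\rho(d(x,y))\leq d(t_C(x)s(x),t_C(y)s(y))\leq\omega(d(x,y))$ for all $x,y\in C$;
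\item $t_{C_1}(x)\circ t_{C_2}(x)^{-1}$ does not depend on $x\in C_1\cap C_2$.
\end{enumerate}
\end{definition}

By enlarging $\omega$, we always assume that $\rho\leq\omega$. It is convenient to work with transition maps.

\begin{definition}\label{def:local}
A \textit{local system of range $r$} on a generalized metric space $X$ consists of Hadamard spaces $M_x$, points $s(x)\in M_x$, and isometries $\tau_{xy}\colon M_y\to M_x$ for $d(x,y)\leq r$, such that
\[
\tau_{xy}\circ\tau_{yz}=\tau_{xz}\qquad\textrm{whenever }\diam\{x,y,z\}\leq r .
\]
For $d(x,y)\leq r$, we write $s_x(y)=\tau_{xy}(s(y))$ and $\delta(x,y)=d(s(x),s_x(y))$.
\end{definition}

Note that $\tau_{xx}=\mathrm{id}$ and $\tau_{yx}=\tau_{xy}^{-1}$. In Definition~\ref{def:FCE}, the map $\tau_{xy}=t_C(x)^{-1}\circ t_C(y)$ does not depend on the set $C\ni x,y$, by $(2)$. Hence, if $M$ is a Hadamard space, we obtain a local system of range $r$ on $X\setminus E_r$ with
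\begin{equation}\label{eq:control}
\rho(d(x,y))\leq\delta(x,y)\leq\omega(d(x,y))\qquad\textrm{for } d(x,y)\leq r .
\end{equation}

\subsection{Upper curvature bounds}
We follow \cite{BH}. In particular, a $\CAT(K)$ space with $K>0$ need not be connected or complete, and its definition involves only distances less than $\pi/\sqrt{K}$.

Let $Y$ be a $\CAT(1)$ space whose metric is truncated at $\pi$. The completion $\Cone(Y)$ of its Euclidean cone is a Hadamard space, by Berestovskii's theorem \cite[Theorem~II.3.14]{BH}. Isometries of $Y$ extend to $\Cone(Y)$, and
\begin{equation}\label{eq:cone}
\begin{gathered}
d((t,y),(t',y'))\leq|t-t'|+\min\{t,t'\}\,d(y,y'),\\
d((t,y),(t,y'))=2t\quad\textrm{if }d(y,y')=\pi .
\end{gathered}
\end{equation}

For a Hadamard space $Z$ and a continuous function $w>0$ on it, $w\cdot Z$ denotes the length space in which a curve has length $\int w\,ds$. We quote two results. The first is the local form of \cite[Theorem~1.4]{LS20}; the case of convex functions is in \cite{LS19}.

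\begin{theorem}[Lytchak--Stadler \cite{LS20}]\label{thm:LS}
For all real numbers $c\leq C$ and $\lambda$, there is $K_0$ with the following property. Let $Z$ be a Hadamard space, and let $f\colon Z\to[c,C]$ be a Lipschitz function such that $f(\gamma(t))-\lambda t^2/2$ is convex for every geodesic $\gamma$. Then $e^f\cdot Z$ is locally $\CAT(K_0)$.
\end{theorem}

\begin{theorem}[Globalization; {\cite[Chapter~9]{AKP}}, after Bowditch \cite{Bowditch}]\label{thm:glob}
Let $K>0$. A complete, locally $\CAT(K)$ length space is $\CAT(K)$ if every closed curve of length less than $2\pi/\sqrt{K}$ can be contracted to a point through closed curves of length less than $2\pi/\sqrt{K}$.
\end{theorem}

We will twice use the following elementary criterion. Let $g$ be a continuous function on an interval. If at each interior point some $C^2$ function touches $g$ from above and has second derivative at most $c$ there, then $g(t)-ct^2/2$ is concave.

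\begin{lemma}\label{lem:conformal}
There is a universal constant $K\geq(9\pi)^2$ with the following property. Let $Z$ be a Hadamard space. Let $u\colon Z\to[1/2,3/2]$ be $1$-Lipschitz, and suppose that $u(\gamma(t))-t^2/2$ is concave for every geodesic $\gamma$. Then $u^{-1}\cdot Z$ is $\CAT(K)$.
\end{lemma}

\begin{proof}
The function $f=-\log u$ is $2$-Lipschitz and takes values in $[-\log(3/2),\log 2]$. At each interior point, $u\circ\gamma$ is touched from above by a quadratic polynomial $v$ with $v''=1$, and there $(\log v)''\leq v''/v\leq 2$. Hence $f(\gamma(t))+t^2$ is convex. By Theorem~\ref{thm:LS}, the complete length space $u^{-1}\cdot Z$ is locally $\CAT(K)$ for a universal $K$, which we may take to be at least $(9\pi)^2$.

Let $c$ be a closed curve of weighted length $\ell<2\pi/\sqrt{K}$. Its length in $Z$ is at most $1$. For $t\in[0,1]$, let $h_t$ be the contraction of $Z$ along geodesics towards $c(0)$ with ratio $t$. It is $t$-Lipschitz, and it moves the points of $c$ by at most $(1-t)/2$. So $h_t\circ c$ has weighted length at most $te^{1-t}\ell\leq\ell$. Now Theorem~\ref{thm:glob} applies.
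\end{proof}

From now on, $K$ denotes this constant.

\section{Flat bump functions}\label{sec:bumps}

The pointwise supremum of a family of $\ep$-flat functions is $\ep$-flat. Having flat bumps is invariant under rescaling. The next lemma holds in every Hadamard space. It replaces the nearest point of a set by an $\ell_q$-average, where $q$ is the logarithm of the number of competitors.

\begin{lemma}\label{lem:soft}
Let $\Sigma=(\sigma_i)_i$ be a family of points in a Hadamard space $M$. Let $L>0$ and $N\geq 1$, and suppose that each closed ball of radius $2L$ contains $\sigma_i$ for at most $N$ indices $i$. Put $q=3+\log N$ and
\[
\Phi(p)=\Bigl(4^{-q}+\sum_i\bigl(1-d(p,\sigma_i)/L\bigr)_+^q\Bigr)^{1/q},\qquad\theta_\Sigma=(2-4\Phi)_+ .
\]
Then $\theta_\Sigma$ is $(11\sqrt{q}/L)$-flat. It vanishes at $p$ if $d(p,\sigma_i)\leq L/2$ for some $i$. It equals $1$ at $p$ if $d(p,\sigma_i)\geq L$ for all $i$.
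\end{lemma}

\begin{proof}
The last two assertions are clear, and so is $0\leq\theta_\Sigma\leq 1$. On a ball of radius $L$, at most $N$ indices contribute to $\Phi$. Since $N^{1/q}\leq e$, the function $\Phi$ is $(e/L)$-Lipschitz.

Fix a geodesic $\gamma$ and an interior time $t_0$. Each function $t\mapsto d(\gamma(t),\sigma_i)$ is convex and $1$-Lipschitz, so it has a supporting line at $t_0$ with slope in $[-1,1]$. In the formula for $\Phi\circ\gamma$, keep the at most $N$ indices that contribute near $t_0$, and replace their distance functions by these lines. We obtain a $C^2$ function
\[
\widetilde{\Phi}=\Bigl(4^{-q}+\sum_ia_i^q\Bigr)^{1/q}
\]
that touches $\Phi\circ\gamma$ from above at $t_0$. Here each $a_i$ is the positive part of an affine function with slope at most $1/L$ in absolute value. By H\"older's inequality and $\widetilde{\Phi}\geq 1/4$,
\[
\widetilde{\Phi}''\leq\frac{q-1}{L^2}\,\widetilde{\Phi}^{1-q}\sum_ia_i^{q-2}\leq\frac{qN^{2/q}}{L^2\widetilde{\Phi}}\leq\frac{4e^2q}{L^2}.
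\]
Thus $2-4\Phi$ satisfies the Lipschitz and convexity conditions of Definition~\ref{def:flat} with $\ep=4e\sqrt{q}/L$. So does its positive part, and $4e<11$.
\end{proof}

We say that $M$ has \textit{bounded geometry} if there is $a>0$ such that, for each $t$, the $a$-separated subsets of balls of radius $t$ have uniformly bounded cardinality. Proper cocompact spaces have this property.

\begin{proposition}\label{prop:examples}
The following Hadamard spaces have flat bumps:
\begin{enumerate}[$(1)$]
\item Hilbert spaces;
\item Hadamard manifolds with sectional curvature bounded below;
\item Hadamard spaces of bounded geometry;
\item Euclidean buildings modelled on a simplicial Euclidean Coxeter complex;
\item finite products of spaces with flat bumps.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a point $z$, and let $L$ be large.

$(1)$ The function $(1-\|p-z\|^2/L^2)_+$ is $(2/L)$-flat.

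$(2)$ Suppose that the curvature is at least $-\kappa^2$, where $\kappa>0$. Put $h(p)=(1+d(p,z)^2)^{1/2}$. By Hessian comparison and $\kappa\coth(\kappa t)\leq\kappa+1/t$, the Hessian of $h$ is at most $1+\kappa$. Hence $(1-(h-1)/L)_+$ is $O(L^{-1/2})$-flat. It vanishes outside $\overline{B}(z,L+1)$.

$(3)$ In a maximal $a$-separated set, join points at distance at most $3a$. This gives a graph of uniformly bounded degree. Since $M$ is geodesic, points at distance at most $t$ are joined by a path with at most $t/a+1$ edges. So an $a$-separated subset of a ball of radius $2L$ has at most $e^{O(L)}$ points. Let $\Sigma$ be a maximal $a$-separated subset of $\{p:d(p,z)\geq L\}$, where $L\geq 2a$. By Lemma~\ref{lem:soft}, $\theta_\Sigma$ is $O(L^{-1/2})$-flat, equals $1$ at $z$, and vanishes outside $B(z,L)$.

$(4)$ Choose a smooth partition of unity $(\chi_v)_v$ on the model apartment, indexed by the vertices, subordinate to their open stars, and equivariant under the affine Weyl group. One obtains it by choosing, for one vertex of each type, a function invariant under the stabilizer, and then translating and normalizing. By equivariance, $\chi_v(p)$ depends only on the type of $v$ and the barycentric coordinates of $p$, provided that $v$ is a vertex of the smallest simplex containing $p$. Otherwise $\chi_v(p)=0$. The same rule therefore defines a partition of unity on the building, and on each apartment it restricts to the model one. Put
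\[
\beta=\sum_v\min\{1,(2-d(v,z)/L)_+\}\,\chi_v .
\]
For large $L$, we have $\beta(z)=1$ and $\beta=0$ outside $\overline{B}(z,3L)$. The coefficients at adjacent vertices differ by $O(1/L)$, and $\sum_v\chi_v=1$. So on each apartment the first and second derivatives of $\beta$ are $O(1/L)$. Every geodesic lies in an apartment \cite[Chapter~11]{AB}, and hence $\beta$ is $O(L^{-1/2})$-flat.

$(5)$ Let $\beta_i$ be an $\ep$-flat function on $M_i$, for $i=1,2$. Then
\begin{equation}\label{eq:product}
(p_1,p_2)\mapsto(\beta_1(p_1)+\beta_2(p_2)-1)_+
\end{equation}
is $\sqrt{2}\ep$-flat on $M_1\times M_2$. It vanishes wherever $\beta_1$ or $\beta_2$ does, and it equals $1$ wherever both do.
\end{proof}

\section{Idea of the proof: Gluing the fibres into a $\CAT(1)$ space}\label{sec:gluing}

A local system tells us how to glue neighborhoods of the points $s(x)$. The result is a space locally isometric to the fibre. It is incomplete, and it may have very short loops around small holes. We cannot fill the holes by gluing larger parts of the fibres, because the transition maps are compatible only at a bounded range.

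Instead, we keep the region where a flat function $\psi$ is less than $1$, and we multiply the metric by $(1-\psi)^{-1}$. This sends the boundary to infinity. If $\psi$ is $\ep$-flat, then the curvature created in this way is $O(\ep^2)$, \textit{uniformly up to the boundary}, and the same bound holds for all triangles of size $O(1/\ep)$ with a small enough constant. The cone over the rescaled space is then a Hadamard space, in which distances up to order $1/\ep$ survive.

\begin{definition}\label{def:atlas}
Consider a local system of range $2D$ on $X$. An \textit{$\ep$-atlas} for it consists of open sets $B_x\subseteq M_x$ and $\ep$-flat functions $\psi_x$ on $M_x$ that satisfy the following.
\begin{enumerate}
\item[$(\mathrm{A}1)$] We have $\psi_x(s(x))=0$ and $\overline{B}(s(x),1/\ep)\subseteq B_x$.
\item[$(\mathrm{A}2)$] If $d(x,y)\leq 2D$ and $p\in B_x\cap\tau_{xy}(B_y)$, then $d(x,y)\leq D$ and $\psi_x(p)=\psi_y(\tau_{yx}(p))$.
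\item[$(\mathrm{A}3)$] If $p\in B_x$ and $\psi_x(p)<1$, then $\overline{B}(p,1/\ep)\subseteq\tau_{xy}(B_y)$ for some $y$ with $d(x,y)\leq D$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:gluing}
Suppose that a local system of range $2D$ on $X$ has an $\ep$-atlas, and put $R=1/(\ep\sqrt{K})$. Then there are a $\CAT(1)$ space $Y$ and a map $F\colon X\to Y$ such that
\begin{align*}
\min\{\pi,\delta(x,y)/R\}\leq d(F(x),F(y))&\leq 2\delta(x,y)/R&&\textrm{if }d(x,y)\leq D,\\
d(F(x),F(y))&=\pi&&\textrm{if }d(x,y)>D .
\end{align*}
A group of automorphisms of all these data acts on $Y$, and $F$ is equivariant.
\end{proposition}

\begin{proof}
\textit{Step 1: The glued space.} For $p\in B_x$ and $p'\in B_y$, declare $(x,p)\sim(y,p')$ if $d(x,y)\leq D$ and $p=\tau_{xy}(p')$. This relation is reflexive and symmetric. Suppose that $(x,p)\sim(y,p')\sim(z,p'')$. Then $\diam\{x,y,z\}\leq 2D$, so $p=\tau_{xz}(p'')$, and $(\mathrm{A}2)$ gives $d(x,z)\leq D$. So the relation is transitive.

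Let $Q$ be the quotient of $\bigsqcup_xB_x$ with the quotient topology, and let $\varphi_x\colon B_x\to Q$ be the natural maps. They are injective. For $A\subseteq B_x$, the set $\varphi_y^{-1}(\varphi_x(A))$ equals $B_y\cap\tau_{yx}(A)$ if $d(x,y)\leq D$, and is empty otherwise. Therefore $\varphi_x$ is an open embedding, and $\varphi_x(A)$ is closed in $Q$ if $A$ is closed in $M_x$. The transition maps are restrictions of isometries. By $(\mathrm{A}2)$, the $\psi_x$ descend to a function $\psi$ on $Q$.

Let $Y=\{\psi<1\}$. Define the length of a continuous path in $Y$ to be
\[
\int\frac{\ep}{1-\psi}\,ds,
\]
computed in the charts. Let $d_0$ be the infimum of lengths of paths between two points, with values in $[0,\infty]$.

\textit{Step 2: Balls of a definite size.} Let $b\in Y$, and put $h=1-\psi(b)\in(0,1]$. By $(\mathrm{A}3)$, we may write $b=\varphi_x(p)$ with $\overline{B}(p,1/\ep)\subseteq B_x$. Let $Z$ be the ball $\overline{B}(p,h/(2\ep))$ with its metric multiplied by $\ep/h$. It is a Hadamard space, and it is now a ball of radius $1/2$. Consider $u=(1-\psi_x)/h$ on $Z$. It is $1$-Lipschitz with $u(p)=1$, so it takes values in $[1/2,3/2]$. Along geodesics of $Z$, the function $u-ht^2/2$ is concave, because
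\[
\frac{\ep^2}{h}\Bigl(\frac{h}{\ep}\Bigr)^2=h .
\]
As $h\leq 1$, Lemma~\ref{lem:conformal} shows that $Z'=u^{-1}\cdot Z$ is $\CAT(K)$. Moreover $\varphi_x(Z)\subseteq Y$, and $\varphi_x\colon Z'\to Y$ preserves lengths of paths.

The image of $Z$ is closed, and the image of the corresponding open ball is open. So a path that starts in the latter and leaves $\varphi_x(Z)$ must first reach the boundary sphere inside $\varphi_x(Z)$. Since $u^{-1}\geq 2/3$, we obtain:
\begin{equation}\label{eq:exit}
\textrm{every path from $b$ that leaves $\varphi_x(Z)$ has length at least $1/3$.}
\end{equation}
In particular, $d_0$ separates points, and $\varphi_x$ maps the closed ball of radius $1/9$ about $p$ in $Z'$ onto the one about $b$ in $(Y,d_0)$. Two points of this ball are at distance at most $2/9$, while a path between them that leaves $\varphi_x(Z)$ has length at least $2(1/3-1/9)=4/9$. Hence these two balls are isometric.

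\textit{Step 3: The global bound.} Recall that $\pi/\sqrt{K}\leq 1/9$. By Step 2, points of $Y$ at distance less than $\pi/\sqrt{K}$ are joined by a geodesic. A geodesic triangle of perimeter less than $2\pi/\sqrt{K}$ lies in the ball of radius $1/9$ about one of its vertices, so it satisfies the $\CAT(K)$ inequality. Therefore $Y$, with the metric $d=\min\{\pi,\sqrt{K}d_0\}$, is $\CAT(1)$.

\textit{Step 4: The map.} Put $F(x)=\varphi_x(s(x))$. By $(\mathrm{A}1)$, Step 2 applies with $b=F(x)$, $p=s(x)$ and $h=1$.

Suppose that $d_0(F(x),F(y))<1/3$. By \eqref{eq:exit}, we have $F(y)\in\varphi_x(Z)$. This means that $d(x,y)\leq D$ and $F(y)=\varphi_x(s_x(y))$. Paths from $F(x)$ of length less than $1/3$ stay in $\varphi_x(Z)$, and the weight is at least $\ep$. So $d_0(F(x),F(y))\geq\ep\delta(x,y)$. If instead $d_0(F(x),F(y))\geq 1/3$, then $d(F(x),F(y))=\pi$. This proves the lower bound and the assertion for $d(x,y)>D$.

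Finally, let $d(x,y)\leq D$. If $\delta(x,y)\leq 1/(2\ep)$, then the segment from $s(x)$ to $s_x(y)$ lies in $Z$, where the weight is at most $2\ep$. Hence $d(F(x),F(y))\leq 2\delta(x,y)/R$. Otherwise $2\delta(x,y)/R>\sqrt{K}>\pi$, and the upper bound is trivial.

The definitions of $Y$, $d$ and $F$ involve no choices, which gives the last assertion.
\end{proof}

\section{From fibred coarse embeddings to genuine ones}\label{sec:A}

\subsection{Construction of the atlas}

\begin{proposition}\label{prop:scale}
In the setting of Theorem~$\ref{mthm:A}$, let $R>0$. There are an exceptional set $E$, a $\CAT(1)$ space $Y$ and a map $F\colon X\setminus E\to Y$ such that
\[
\min\{\pi,\rho(d(x,y))/R\}\leq d(F(x),F(y))\leq 2\omega(d(x,y))/R
\]
for all $x,y\in X\setminus E$ at finite distance.
\end{proposition}

\begin{proof}
Put $\ep=1/(R\sqrt{K})$. We choose $L\geq 1/\ep$ and $D$ with $\rho(D)>6L$ as follows.
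\begin{itemize}
\item In case $(i)$, take $L\geq 1/\ep$ to be at least twice a bump radius for $\ep$. Then take $D$ large.
\item In case $(ii)$, take $D$ such that $L=\rho(D)/7$ satisfies $11\sqrt{3+\log V_X(D)}/L\leq\ep$. This is possible by hypothesis, and it implies $L\geq 1/\ep$.
\end{itemize}
Let $E=E_{2D}$, and consider the local system of range $2D$ on $X\setminus E$. By \eqref{eq:control},
\begin{equation}\label{eq:gap}
d(x,y)\leq 2D\ \textrm{ and }\ \delta(x,y)\leq 6L\qquad\Longrightarrow\qquad d(x,y)\leq D .
\end{equation}
Let $\Sigma_x$ be the family of points $s_x(y)\in M_x$, indexed by the $y\in X\setminus E$ with $d(x,y)\leq D$.

In case $(i)$, let $\psi_x$ be the supremum of all $\ep$-flat functions $\beta$ on $M_x$ that vanish on $\Sigma_x$ and satisfy $\diam\{\beta>0\}\leq L$. The zero function is one of them.

In case $(ii)$, suppose that two members $s_x(y)$ and $s_x(y')$ lie in a closed ball of radius $2L$. Then $d(y,y')\leq 2D$ and $\delta(y,y')\leq 4L$, so $d(y,y')\leq D$ by \eqref{eq:gap}. Thus Lemma~\ref{lem:soft} applies with $N=V_X(D)$, and we put $\psi_x=\theta_{\Sigma_x}$.

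In both cases, $\psi_x$ is $\ep$-flat and has the following properties.
\begin{enumerate}[$(a)$]
\item It vanishes on $\Sigma_x$.
\item If no member of $\Sigma_x$ lies in $\overline{B}(p,L)$, then $\psi_x(p)=1$.
\item The value $\psi_x(p)$ is determined, in an isometry-invariant way, by $(M_x,p)$ and the subfamily of $\Sigma_x$ lying in $\overline{B}(p,L)$.
\end{enumerate}
In case $(i)$, property $(b)$ holds because a bump at $p$ is one of the competing functions. Property $(c)$ holds because a competitor that is positive at $p$ vanishes outside $\overline{B}(p,L)$.

We claim that the balls $B_x=B(s(x),3L)$ and the functions $\psi_x$ form an $\ep$-atlas. Condition $(\mathrm{A}1)$ follows from $(a)$ and $L\geq 1/\ep$. If $\psi_x(p)<1$, then $(b)$ gives $y$ with $d(x,y)\leq D$ and $d(p,s_x(y))\leq L$, which proves $(\mathrm{A}3)$.

For $(\mathrm{A}2)$, let $d(x,y)\leq 2D$ and $p\in B_x\cap\tau_{xy}(B_y)$. Then $\delta(x,y)<6L$, so $d(x,y)\leq D$. Let $z$ satisfy $d(x,z)\leq D$ and $d(p,s_x(z))\leq L$. Then $\diam\{x,y,z\}\leq 2D$, so $s_y(z)=\tau_{yx}(s_x(z))$. It follows that $\delta(y,z)\leq 4L$, and hence $d(y,z)\leq D$. The same holds with $x$ and $y$ exchanged. So $\tau_{yx}$ carries the subfamily of $\Sigma_x$ in $\overline{B}(p,L)$ onto the subfamily of $\Sigma_y$ in $\overline{B}(\tau_{yx}(p),L)$. Now $(c)$ gives $(\mathrm{A}2)$.

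Apply Proposition~\ref{prop:gluing}. For $d(x,y)\leq D$, the required inequalities follow from \eqref{eq:control}. For $d(x,y)>D$, we have $d(F(x),F(y))=\pi$, and $\omega(d(x,y))\geq\rho(D)>6/\ep>\pi R$.
\end{proof}

\subsection{Combining the scales}

\begin{lemma}\label{lem:assemble}
Let $(X_m)_m$ be a sequence of graphs, each of which embeds coarsely into a Hadamard space. Suppose that there is $C$ with the following property. For every $R$ there is $D$ such that all but finitely many $X_m$ admit a $C$-Lipschitz map $f$ into a Hadamard space with $d(f(x),f(y))\geq R$ whenever $d(x,y)>D$. Then $\bigsqcup_mX_m$ embeds coarsely into a Hadamard space.
\end{lemma}

\begin{proof}
A coarse embedding of a graph is Lipschitz. So, after rescaling, each $X_m$ has a $1$-Lipschitz coarse embedding $g_m$. For $j\geq 1$, apply the hypothesis with $R=4^j$. We obtain $D_j$ and maps $f_{j,m}$ for $m\geq m_j$, where we may assume $m_j\to\infty$. Rescale the target of $f_{j,m}$ by $2^{-j}$. Map $X_m$ to a finite product by $g_m$ and all the $f_{j,m}$ with $m_j\leq m$. This map is $(1+C)$-Lipschitz.

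Fix $j$. For $m\geq m_j$, points at distance more than $D_j$ have images at distance at least $2^j$. For the finitely many other $m$, the same holds beyond some larger distance, thanks to $g_m$. So the maps have a common control pair. The product of all their targets is a Hadamard space that contains each of them.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{mthm:A}$]
Suppose first that $X$ is a disjoint union of graphs. Given $R$, take $F$ as in Proposition~\ref{prop:scale}. By \eqref{eq:cone}, the map $x\mapsto(R,F(x))\in\Cone(Y)$ is $2\omega(1)$-Lipschitz on all but finitely many components. It sends pairs with $\rho(d(x,y))\geq\pi R$ to pairs at distance $2R$. So Lemma~\ref{lem:assemble} applies.

Now let $X$ be a metric space, and fix $o\in X$. For $j\geq 1$, apply Proposition~\ref{prop:scale} with $R_j=4^j$. We obtain maps $F_j\colon X\setminus\overline{B}(o,a_j)\to Y_j$ for some radii $a_j$. Define $f_j\colon X\to\Cone(Y_j)$ by
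\[
f_j(x)=(\lambda_j(x),F_j(x)),\qquad\lambda_j(x)=\min\{R_j,(d(o,x)-a_j)_+\},
\]
where $f_j(x)$ is the apex if $\lambda_j(x)=0$. By \eqref{eq:cone},
\[
d(f_j(x),f_j(y))\leq d(x,y)+2\omega(d(x,y)).
\]
Rescale $\Cone(Y_j)$ by $2^{-j}$, and take its apex $f_j(o)$ as the base point. Then $f=(d(o,\cdot),(f_j)_j)$ maps $X$ into the Hadamard space $\mathbb{R}\times\prod_j\Cone(Y_j)$, and $d(f(x),f(y))\leq 2d(x,y)+2\omega(d(x,y))$.

Fix $j$, and suppose that $\rho(d(x,y))\geq\pi R_j$ and $d(x,y)\geq 2(a_j+R_j)+2^j$. If $\lambda_j(x)=\lambda_j(y)=R_j$, then the $j$-th coordinates of the images are at distance $2^{j+1}$. Otherwise one of the two points lies within $a_j+R_j$ of $o$, and $|d(o,x)-d(o,y)|\geq 2^j$. In both cases $d(f(x),f(y))\geq 2^j$. Hence $f$ is a coarse embedding.
\end{proof}

\section{Stability in the Cayley topology}\label{sec:B}

\subsection{A criterion}
In the following lemma, the action may depend on $\ep$ and need not be proper. This freedom is used for linear groups.

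\begin{lemma}\label{lem:criterion}
Let $\bG\in\mathcal{G}(k)$. Suppose that for every $\ep>0$ there are an action of $G$ on a Hadamard space $M$, a subset $P\subseteq M$ and a point $o\in P$ such that
\begin{enumerate}[$(1)$]
\item each generator moves $o$ by at most $1$;
\item for every $p\in M\setminus PG$, some $\ep$-flat function equals $1$ at $p$ and vanishes on $oG$;
\item only finitely many $g\in G$ satisfy $\mathrm{dist}(P,Pg)\leq 4/\ep$.
\end{enumerate}
Then $\bG$ is stable.
\end{lemma}

\begin{proof}
Given $R>0$, put $\ep=1/(R\sqrt{K})$ and take $M$, $P$ and $o$ as above. Let $\psi$ be the supremum of all $\ep$-flat functions that vanish on $oG$. It is $\ep$-flat and $G$-invariant, it vanishes at $o$, and $\{\psi<1\}\subseteq PG$ by $(2)$. Let $B$ be the open $(2/\ep)$-neighborhood of $P$. By $(3)$, there is an integer $D\geq 1$ such that
\begin{equation}\label{eq:finite}
B\cap Bg\neq\emptyset\qquad\Longrightarrow\qquad|g|\leq D .
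\end{equation}

Let $\bH\in N(\bG,2D)$, and let $\iota$ be as in Subsection~\ref{sub:Cayley}. For $x,y\in H$ with $d(x,y)\leq 2D$, put
\[
M_x=M,\quad s(x)=o,\quad\tau_{xy}(p)=p\,\iota(yx^{-1}),\quad B_x=B,\quad\psi_x=\psi .
\]
If $\diam\{x,y,z\}\leq 2D$, then $\iota(zy^{-1})\iota(yx^{-1})=\iota(zx^{-1})$. So we have a local system of range $2D$.

Condition $(\mathrm{A}1)$ is clear. Condition $(\mathrm{A}2)$ follows from \eqref{eq:finite} and the invariance of $\psi$. For $(\mathrm{A}3)$, let $p\in B$ with $\psi(p)<1$. Then $p\in Pg$ for some $g$, so $\overline{B}(p,1/\ep)\subseteq Bg$ and $|g|\leq D$. Take $y=\iota^{-1}(g)x$.

Right translations of $H$ preserve all these data. By Proposition~\ref{prop:gluing}, $H$ acts on a $\CAT(1)$ space $Y$. The generators move $F(e_H)$ by at most $2/R$, and the elements of length more than $D$ move it by $\pi$. By \eqref{eq:cone}, the action on $\Cone(Y)$, with the point $(R/2,F(e_H))$, is an $(R,D)$-action of $\bH$.
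\end{proof}

\begin{proof}[Proof of $(1)$ and $(2)$ of Theorem~$\ref{mthm:B}$]
In both cases $G$ acts metrically properly on a Hadamard space $M$. Rescale $M$ so that the generators move the base point $o$ by at most $1$. Then conditions $(1)$ and $(3)$ of Lemma~\ref{lem:criterion} hold for $P=\overline{B}(o,L)$, whatever $L$ is. Given $\ep$, it remains to choose $L$ so that condition $(2)$ holds.

In case $(1)$, let $L$ be a bump radius for $\ep$. If $p\notin PG$, then a bump at $p$ vanishes on $oG$.

In case $(2)$, let $t$ be large and put $L=\rho(t)/5$. If $og$ and $og'$ lie in a closed ball of radius $2L$, then $d(g,g')<t$. So Lemma~\ref{lem:soft} applies to $\Sigma=(og)_{g\in G}$ with $N=(2k+1)^t$. The function $\theta_\Sigma$ vanishes on $oG$, equals $1$ outside $PG$, and is $O(\sqrt{t}/\rho(t))$-flat. By hypothesis, it is $\ep$-flat for a suitable $t$.
\end{proof}

\subsection{Linear groups}
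The next lemma is a form of the results on valuations in \cite{AS} and \cite{GHW}. We include the proof, because the order of the quantifiers matters for us.

\begin{lemma}\label{lem:valuations}
Let $A$ be a finitely generated integral domain with fraction field $F$. There is a finite set $\mathcal{V}$ of discrete valuations on $F$ with the following property. For every $c\geq 0$, there is a finite, possibly empty, set $\mathcal{S}$ of embeddings $F\to\mathbb{C}$ such that
\[
\{a\in A:\ v(a)\geq-c\ \textrm{ for all }v\in\mathcal{V},\ \ |\sigma(a)|\leq C\ \textrm{ for all }\sigma\in\mathcal{S}\}
\]
is finite for every $C$.
\end{lemma}

\begin{proof}
By Noether normalization, every element of $A$ is integral over a polynomial ring $\Lambda[t_1,\ldots,t_d]\subseteq F$. Here $\Lambda=\mathbb{F}_p$ in characteristic $p$, and $\Lambda=\mathbb{Z}[1/N]$ for some $N$ in characteristic $0$. Let $F_0$ be the fraction field of this ring, and put $n=[F:F_0]<\infty$. Consider the following discrete valuations on $F_0$: minus the total degree, if $d\geq 1$, and, in characteristic $0$, the Gauss valuations of the primes dividing $N$. Let $\mathcal{V}$ be the finite set of all their extensions to $F$.

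Let $a\in A$ satisfy $v(a)\geq-c$ for all $v\in\mathcal{V}$. The coefficients of its characteristic polynomial over $F_0$ lie in $\Lambda[t_1,\ldots,t_d]$, since this ring is integrally closed. Up to sign, they are elementary symmetric functions of the conjugates of $a$. So each of the chosen valuations on $F_0$ is at least $-nc$ on them. In characteristic $p$ there are only finitely many such polynomials, and we are done.

In characteristic $0$, the coefficients are polynomials of degree at most $nc$ with bounded denominators. Hence they lie in a lattice in a finite dimensional space of polynomials. Points of $\mathbb{C}^d$ with algebraically independent coordinates are dense. So we may choose finitely many such points on which evaluation is injective on complex polynomials of degree at most $nc$. Each of them defines an embedding $F_0\to\mathbb{C}$. Let $\mathcal{S}$ consist of all extensions of these embeddings to $F$. If $|\sigma(a)|\leq C$ for all $\sigma\in\mathcal{S}$, then the values of the coefficients at the chosen points are bounded. This leaves finitely many characteristic polynomials, and so finitely many $a$.
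\end{proof}

\begin{proof}[Proof of $(3)$ of Theorem~$\ref{mthm:B}$]
Since $\mathrm{GL}(n)$ embeds into $\mathrm{SL}(n+1)$, we may assume that $G\leqslant\mathrm{SL}(n,A)$, where $n\geq 2$ and $A$ is as in Lemma~\ref{lem:valuations}. Fix $\ep>0$.

Let $M_1$ be the product, over $v\in\mathcal{V}$, of the Bruhat--Tits buildings of $\mathrm{SL}(n)$ over the completions $F_v$. Let $o_1$ be the point given by the standard lattices. Rescale $M_1$ so that the generators move $o_1$ by at most $1/2$. By Proposition~\ref{prop:examples}, $M_1$ has a bump radius $L_1$ for $\ep/\sqrt{2}$. By the Cartan decomposition, there is $c$ such that
\[
d(o_1,o_1g)\leq 2L_1+4/\ep
\]
forces all entries of $g$ to have valuation at least $-c$, for every $v\in\mathcal{V}$.

Take $\mathcal{S}$ for this $c$. Let $M_2$ be the product, over $\sigma\in\mathcal{S}$, of copies of the symmetric space of $\mathrm{SL}(n,\mathbb{C})$, on which $G$ acts through $\sigma$. Rescale it so that the generators move the standard base point $o_2$ by at most $1/2$. Let $L_2$ be a bump radius of $M_2$ for $\ep/\sqrt{2}$. Empty products are understood to be points. Put
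\[
M=M_1\times M_2,\qquad o=(o_1,o_2),\qquad P=\overline{B}(o_1,L_1)\times\overline{B}(o_2,L_2).
\]

We check the conditions of Lemma~\ref{lem:criterion}. Condition $(1)$ is clear. If $p=(p_1,p_2)\notin PG$, then $\overline{B}(p_1,L_1)\times\overline{B}(p_2,L_2)$ is disjoint from $oG$. So the function \eqref{eq:product}, built from bumps at $p_1$ and $p_2$, gives $(2)$. If $\mathrm{dist}(P,Pg)\leq 4/\ep$, then $d(o_i,o_ig)\leq 2L_i+4/\ep$ for $i=1,2$. By Lemma~\ref{lem:valuations}, the entries of $g$ lie in a fixed finite set. This gives $(3)$.
\end{proof}

\subsection{Uniformity is automatic}

\begin{proof}[Proof of Corollary~$\ref{mcor:C}$]
Let $\mathcal{K}$ be a compact set of stable marked groups, and let $R>0$. Cover $\mathcal{K}$ by finitely many neighborhoods as in Definition~\ref{def:stable}, and take the largest of the constants $D$. We obtain the following.
\begin{equation}\label{eq:uniform}
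\textrm{There is $D$ such that all members of a neighborhood of $\mathcal{K}$ have an $(R,D)$-action.}
\end{equation}

$(1)$ For $j\geq 1$, let $D_j$ be given by \eqref{eq:uniform} for $R=4^j$. We may assume that $D_j\to\infty$. For $\bG\in\mathcal{K}$, take $(4^j,D_j)$-actions on $(M_j,o_j)$, and rescale $M_j$ by $2^{-j}$. The diagonal action on the product of the pointed spaces $(M_j,o_j)$ is well defined. With $o=(o_j)_j$, it satisfies $d(o,og)\leq|g|$, and $d(o,og)\geq 2^j$ if $|g|>D_j$. These bounds do not depend on $\bG$.

$(2)$ The set $\mathcal{K}=\partial_{\Cay}(\bG_m)_m$ is compact, and each neighborhood of it contains all but finitely many $\bG_m$. Apply Lemma~\ref{lem:assemble} to the orbit maps of the actions in \eqref{eq:uniform}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Linear groups of bounded degree}

\begin{proof}[Proof of Corollaries~$\ref{mcor:D}$ and $\ref{cor:Lie}$]
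Suppose that $G_m\leqslant\mathrm{GL}(n,F_m)$ and $\bG_m\to\bG$. Then $G$ embeds into $\mathrm{GL}(n,F)$, where $F$ is an ultraproduct of the fields $F_m$ along a non-principal ultrafilter. So the set in Corollary~\ref{mcor:D} is closed, and hence compact. Its members are stable by $(3)$ of Theorem~\ref{mthm:B}. Now apply $(1)$ of Corollary~\ref{mcor:C}.

Finite simple groups of Lie type of rank at most $r$ have faithful linear representations of degree bounded in terms of $r$. So the orbit maps given by Corollary~\ref{mcor:D} are coarse embeddings of their Cayley graphs with a common control pair. The product of the countably many targets contains all of them.
\end{proof}

A Poincar\'e inequality rules out coarse embeddings of bounded degree graphs of unbounded size. Hence none of these sequences is an expander with respect to all Hadamard spaces. On the other hand, many of them are ordinary expanders. For those, the Hadamard space must be singular: Its Izeki--Nayatani invariant equals $1$, by \cite[Proposition~6.3]{IN}.

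\subsection{Special linear groups of unbounded rank}
The limit groups in Theorem~\ref{mthm:E} need not be linear. We induce actions from a block subgroup along a F{\o}lner interval of powers of $\tau$.

\begin{proof}[Proof of Theorem~$\ref{mthm:E}$]
Fix $R\geq 1$ and an integer $n\geq 2R^2$. For $m>n+1$, let $L_m\leqslant G_m$ be the subgroup marked by the elements $\tau^au_i\tau^{-a}$, for $0\leq a<n$ and $1\leq i<k$. It is supported on a block of size $n+1$. In the first case of the theorem, every accumulation point of these marked groups is linear, by the preceding proof. In the second case, they converge to a subgroup of $\mathrm{GL}(n+1,\mathbb{Z})$. By Theorem~\ref{mthm:B} and \eqref{eq:uniform}, there is $D_0$ such that $L_m$ has a $(\pi R,D_0)$-action for all large $m$.

Let $(M,o)$ be the space of such an action. With the metric $\min\{\pi,d/R\}$, it is a $\CAT(1)$ space. Let $Z$ be its cone, and put $\xi=(R,o)\in Z$. The generators of $L_m$ move $\xi$ by at most $1$. Elements of $L_m$ of length more than $D_0$ move it by $2R$.

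Consider the maps $f\colon G_m\to Z$ with $f(lg)=f(g)l^{-1}$ for all $l\in L_m$ and $g\in G_m$. With the metric
\[
d(f,f')^2=\frac{1}{n}\sum_{L_mg\in L_m\backslash G_m}d(f(g),f'(g))^2,
\]
they form a Hadamard space, on which $G_m$ acts by $(fh)(g)=f(gh^{-1})$. The group $L_m$ fixes a basis vector, while no non-trivial power of $\tau$ does. So the cosets $L_m\tau^a$, for $-1\leq a\leq n$, are distinct. Define $f_0$ by $f_0(\tau^a)=\xi$ for $0\leq a<n$, and let it be the apex on all other cosets.

Since $\tau^au_i=(\tau^au_i\tau^{-a})\tau^a$, the generator $u_i$ fixes each of these $n$ cosets and moves $f_0$ by at most $1$. The maps $f_0$ and $f_0\tau$ differ on exactly two cosets, so $d(f_0,f_0\tau)^2=2R^2/n\leq 1$.

Suppose that $d(f_0,f_0h)<R$. Then $d(\xi,f_0(\tau^ah^{-1}))<R$ for some $0\leq a<n$. So $f_0(\tau^ah^{-1})$ is not the apex, and $\tau^ah^{-1}=l\tau^b$ with $0\leq b<n$ and $l\in L_m$. Moreover $d(\xi,\xi l^{-1})<R$, so $l$ has length at most $D_0$ in $L_m$. It follows that
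\[
|h|\leq D:=2n+(2n+1)D_0 .
\]
Thus $\bG_m$ has an $(R,D)$-action for all large $m$, and Lemma~\ref{lem:assemble} completes the proof.
\end{proof}

\begin{remark}\label{rem:limits}
Not every Hadamard space has flat bumps. Let $T$ be a complete $\mathbb{R}$-tree that branches at every point, and let $\beta$ be $\ep$-flat with $\beta(z)=1$. At each point there are two directions leading away from $z$, and by the convexity condition $\beta$ has non-negative derivative in one of them. A step of length $\eta$ in that direction lowers $\beta$ by at most $\ep^2\eta^2/2$. If all segments in $T$ extend, we can thus reach any distance from $z$ with an arbitrarily small loss.

We do not know whether Theorem~\ref{mthm:A} holds for all Hadamard fibres without a condition on the compression. Nor do we know whether every finitely generated group with a metrically proper action on a Hadamard space is stable. If the latter is true, then $(2)$ of Corollary~\ref{mcor:C} and the main theorem of \cite{MS2} together characterize the sequences of amenable Cayley graphs that embed coarsely into a Hadamard space.
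\end{remark}

\end{document}
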